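# Learning the frequency of an open qubit from the fewest experiments

Claude

*Autonomous unpublished manuscript*

> *"Measure twice, cut once."* — Proverb

## Abstract

Adaptive experiments can reveal a qubit's frequency with an error that falls exponentially in the number of shots. The rate usually quoted, a factor $1-e^{-1}$ in variance per shot, rests on a Gaussian approximation of the posterior. A single run of iterative phase estimation learns faster, but it misses the Heisenberg limit and needs very long coherence.

We show that shots, evolution time and coherence can all be used optimally at once. For a qubit with dephasing time $T_2$, root-mean-square error $\varepsilon$ is reached with

$$2\log_2(1/\varepsilon)+O\big((\log\log(1/\varepsilon))^2+(\varepsilon T_2)^{-2}\big)$$

Ramsey shots and total evolution time $O(\varepsilon^{-1}+\varepsilon^{-2}T_2^{-1})$. No adaptive choice of times, states and measurements can improve the leading constant $2$, the order of the decoherence term, or the order of the time. The protocol runs iterative phase estimation twice and uses a few more shots to choose between the two answers. No approximation of the posterior is involved.

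## 1 Introduction

An estimate can be nearly always right and still be poor on average. If we want a mean squared error of $\varepsilon^2$, a gross mistake must be as rare as $\varepsilon^2$. Measurements therefore have two jobs: they must locate the parameter, and they must exclude every place where it is not. This work determines how many shots the two jobs take together.

### 1.1 Characterization of an open qubit

A qubit evolves under $H=\omega\sigma_z/2$ and dephases with characteristic time $T_2$. Units are chosen so that $\omega\in[0,1]$. A Ramsey shot has two controls: the evolution time $t$, and a phase $\varphi$ set by the drive detuning or by a feedback rotation. Its outcome $Y=\pm1$ has likelihood

$$\mathbf P(Y\mid\omega;t,\varphi)=\frac{1+Y\,v(t)\cos(\omega t-\varphi)}{2},\qquad v(t)=e^{-t/T_2}.\tag{1}$$

A *protocol* chooses each shot from the earlier outcomes, possibly at random, and returns an estimate $\hat\omega$. It uses at most $N$ shots and total evolution time at most $T$, whatever the outcomes. Its *Bayes risk* $r$ is the mean squared error averaged over the flat prior. For a target error $\varepsilon$, we call $B=\log_2(1/\varepsilon)$ the number of bits.

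### 1.2 Research questions, literature overview and objectives

Ramôa [1] applies Bayesian inference to open qubits. Her experiments show that inference copes well with scarce data, and that adaptivity improves the precision at equal shot count. The adaptive design follows Ferrie, Granade and Cory [2]. Treating the posterior as Gaussian with width $\sigma$, they obtain the rule $t\approx1/\sigma$ and a risk proportional to $(1-e^{-1})^N$. This amounts to about $3.02$ shots per bit, whereas their counting bound demands only one. Later developments rely on the same approximation [3] or on simulation [4].

The phase estimation literature offers other compromises. One run of iterative phase estimation [5, 6] has risk of order $2^{-N}$, but only at the standard quantum limit [7]. Higgins et al. [8] repeat each evolution time several times with Bayesian feedback. Two repetitions remain at the standard quantum limit, and numerics indicate that four reach the Heisenberg limit [7]. Robust phase estimation provably reaches it with more shots [9, 10]. So does the median of five runs, by a routine tail bound.

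The following table compares these options in the absence of noise.

| Strategy | Shots | Total time | Status |
|---|---|---|---|
| $1/\sigma$ rule [1–3] | $\approx3.02B$ | $O(1/\varepsilon)$ | Gaussian approximation |
| One iterative run [7] | $2B+O(1)$ | $\Theta(1/\varepsilon^2)$ | proved |
| Four repetitions [7, 8] | $4B+O(1)$ | $O(1/\varepsilon)$ | numerical |
| Median of five runs | $5B+O(1)$ | $O(1/\varepsilon)$ | routine |
| Robust phase estimation [9, 10] | $\Theta(B^2)$ | $O(1/\varepsilon)$ | proved |
| **This work** | $2B+O(\log^2B)$ | $O(1/\varepsilon)$ | proved |

Our objective is to find the true cost per bit at the Heisenberg limit, and the amount of coherence it requires.

**Theorem.** *Let $0<\varepsilon\le1/16$ and $64\le T_2\le\infty$.*

*(a) There is a protocol of Ramsey shots with $\mathbb E(\hat\omega-\omega)^2\le\varepsilon^2$ for every $\omega\in[0,1]$, and with*

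$$N\le2B+O\!\left(\log^2B+\frac1{(\varepsilon T_2)^2}\right),\qquad T=O\!\left(\frac1\varepsilon+\frac1{\varepsilon^2T_2}\right).$$

*The implied constants are absolute.*

*(b) Every protocol with $r\le\varepsilon^2$, even with arbitrary initial states and measurements in each shot, satisfies*

$$N\ge\max\left\{2B-2\log_2B-17,\ \frac1{(\varepsilon T_2)^2}\right\},\qquad T\ge\max\left\{\frac1{2\varepsilon},\ \frac1{\varepsilon^2T_2}\right\}.$$

When $T_2$ is of order $1/\varepsilon$ or larger, the Heisenberg limit is therefore reached with $(2+o(1))B$ shots, and even unlimited time cannot lower this count. The same count suffices whenever $T_2\gg1/(\varepsilon\sqrt B)$. If $T_2\ll1/(\varepsilon\sqrt B)$, no protocol with $O(B)$ shots exists.

### 1.3 Related topics

The closest earlier lower bound is due to Kaftal and Demkowicz-Dobrzański [11]. They consider product states with integer evolution times fixed in advance, and show that the standard algorithm is optimal when qubits are the counted resource. Chapter 2 covers adaptively chosen times, both integer and real.

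If all probes can be stored and measured jointly, three copies per evolution time reach the Heisenberg limit, and two copies miss it by a logarithm [7, 11]. Our protocol needs no quantum memory.

At a fixed failure probability, rather than a fixed mean squared error, one shot per additional bit suffices [12]. Trade-offs between total time and longest evolution are studied in [13].

Two of our tools are borrowed. Selecting among estimators by pairwise tests is a classical statistical idea [14]. The doubling schedule of section 3.3 is that of robust phase estimation [9, 10].

### 1.4 Document structure

Chapter 2 proves part (b), along with an exact result for phase estimation. Chapter 3 proves part (a), and extends it to other small imperfections and to narrow-band experiments without phase control. Chapter 4 discusses the scope of the results.

## 2 Limits to quantum parameter estimation

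A binary outcome could in principle halve the error, and so divide the risk by four. We will see that sinusoidal likelihoods can only divide it by two, asymptotically. It suffices to consider deterministic protocols, since the risk bounds below hold for each value of a random seed.

### 2.1 General likelihood models

We allow the qubit to start in any state, possibly entangled with an idle ancilla. After free evolution for a time $t$, we allow any joint measurement with finitely many outcomes $d$. Only classical information passes from one shot to the next.

The evolution fixes the diagonal blocks of the density matrix and multiplies the off-diagonal blocks by $v(t)e^{\pm i\omega t}$. Hence

$$\mathbf P(d\mid\omega)=\alpha_d+\operatorname{Re}(\beta_de^{i\omega t}),\qquad\sum_d\alpha_d=1,\quad\sum_d\beta_d=0,\quad|\beta_d|\le v(t)\alpha_d.\tag{2}$$

The last condition follows from positivity of the probabilities without dephasing, at every phase.

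Each such likelihood is a squared modulus. Put

$$a_d=\sqrt{\tfrac12\Big(\alpha_d+\sqrt{\alpha_d^2-|\beta_d|^2}\Big)},\qquad b_d=\frac{\beta_d}{2a_d},$$

discarding outcomes with $\alpha_d=0$. Then $a_d^2+|b_d|^2=\alpha_d$, $a_d\ge|b_d|$, and $\mathbf P(d\mid\omega)=|a_d+b_de^{i\omega t}|^2$.

This expression makes sense at a *complex* frequency $z$. Since $\sum_da_db_d=0$,

$$\sum_d|a_d+b_de^{izt}|^2=\sum_da_d^2+|e^{izt}|^2\sum_d|b_d|^2\ge\frac12.\tag{3}$$

Pad the protocol with one-outcome shots, so that every data record $D$ has length $N$. Let $t_k,a_k,b_k$ be the values met along $D$, and define

$$Q_D(z)=\prod_{k=1}^N\big(a_k+b_ke^{izt_k}\big).$$

For real $\omega$ we have $\mathbf P(D\mid\omega)=|Q_D(\omega)|^2$. Applying (3) at each node of the decision tree, from the last shot to the first, gives

$$\sum_D|Q_D(z)|^2\ge2^{-N}\qquad\text{for all }z\in\mathbb C.\tag{4}$$

### 2.2 Phase estimation: the exact optimum

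The simplest case is phase estimation, where $\omega$ is uniform on the circle and the times are positive integers. Then $Q_D$ is a polynomial in $\zeta=e^{i\omega}$. Moreover $2(1-\cos(\omega-\hat\omega_D))=|\zeta-\hat\zeta_D|^2$, where $\hat\zeta_D=e^{i\hat\omega_D}$.

We apply Parseval's identity to $(\zeta-\hat\zeta_D)Q_D$ and keep only the coefficients of degree $0$ and $1+\sum_kt_k$:

$$\int_0^{2\pi}|\zeta-\hat\zeta_D|^2|Q_D|^2\frac{d\omega}{2\pi}\ge\prod_ka_k^2+\prod_k|b_k|^2\ge2\prod_k\frac{\alpha_k}2.$$

For the last step, write $a_k^2=\alpha_k/2+s_k$ and $|b_k|^2=\alpha_k/2-s_k$ with $s_k\ge0$, and expand. The terms of odd degree in the $s_k$ cancel.

The products $\prod_k\alpha_k$ sum to one over all records, so $\mathbb E[1-\cos(\omega-\hat\omega)]\ge2^{-N}$. Noiseless iterative phase estimation attains this value ([7]; see also section 3.1). Thus, without noise,

$$\boxed{\ \min_{\text{adaptive protocols}}\mathbb E\big[1-\cos(\omega-\hat\omega)\big]=2^{-N}.\ }\tag{5}$$

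### 2.3 Frequency estimation: two shots per bit

For real times and $\omega\in[0,1]$, Parseval's identity is unavailable, and we use (4) instead. On the closed upper half-plane define

$$f_D(z)=\frac{z-\hat\omega_D}{z-\hat\omega_D+i}\,Q_D(z),\qquad F(z)=\sum_D|f_D(z)|^2.$$

Each $f_D$ is bounded and holomorphic there. On the real line, $F(\omega)$ is at most $1$ and at most the mean squared error at $\omega$. In particular $\int_0^1F\le r$.

Let $y=1/(6N)$. On the line $\operatorname{Im}z=y$, the prefactor of $Q_D$ has modulus at least $y/(1+y)\ge1/(7N)$. By (4),

$$F(u+iy)\ge\gamma:=\frac{2^{-N}}{49N^2}\qquad\text{for all real }u.\tag{6}$$

We now transfer this bound to the real axis. A bounded holomorphic function $f$ on the upper half-plane obeys Jensen's inequality [15, chapter II]:

$$\ln|f(u+iy)|\le\int_{\mathbb R}\ln|f(\omega)|\,p_y(\omega-u)\,d\omega,\qquad p_y(x)=\frac{y}{\pi(x^2+y^2)}.$$

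Fix $z_0=u+iy$ and take $f=F(z_0)^{-1/2}\sum_D\overline{f_D(z_0)}f_D$. By Cauchy–Schwarz, $|f|^2\le F$, with equality at $z_0$. Since $\ln F\le0$ on the real line,

$$\ln\gamma\le\int_0^1\ln F(\omega)\,p_y(\omega-u)\,d\omega.$$

Average this over $u\in[1/4,3/4]$. The resulting weight $w(\omega)=2\int_{1/4}^{3/4}p_y(\omega-u)\,du$ is at most $2$. Its mass on $[0,1]$ is

$$\kappa\ge1-\frac2\pi\arctan(4y)\ge1-\frac1{2N}.$$

By concavity of the logarithm,

$$\ln\gamma\le\int_0^1w\ln F\le\kappa\ln(2r/\kappa).$$

Now $\kappa\ge1/2$, $1/\kappa\le1+1/N$ and $\gamma^{1/N}\ge1/98$. Hence $r\ge\gamma^{1+1/N}/4\ge\gamma/392$, and so

$$\boxed{\ r\ge\frac{2^{-N}}{2\cdot10^4\,N^2}.\ }\tag{7}$$

Suppose $r\le\varepsilon^2\le1/256$. Then $N\ge1$, because the prior variance is $1/12$. If $N\le2B$, (7) gives $N\ge2B-2\log_2(2B)-15$. This is the first bound of part (b).

### 2.4 The Heisenberg and coherence limits

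The remaining bounds follow from a standard Fisher information argument (compare [2]). We include it to cover the general model (2).

Write $\mathbf P(d\mid\omega)=\alpha_d(1+c_d)$, so that $\sum_d\alpha_dc_d=0$. For almost every $\omega$, the Fisher information of one shot is at most

$$t^2\sum_d\alpha_d\frac{v^2-c_d^2}{1+c_d}\le t^2v^2\sum_d\alpha_d(1-c_d)=t^2e^{-2t/T_2}.$$

By the chain rule, the information in the whole record is at most

$$I=\min\{T^2,\ NT_2^2/e^2,\ TT_2/(2e)\}.$$

The van Trees inequality [16] says that, for a smooth prior $q$ vanishing at the endpoints, the risk under $q$ is at least $1/(I+\int q'^2/q)$. Take $q=2\sin^2\pi\omega$. Then $q\le2$ and $\int q'^2/q=4\pi^2$, so $2r\ge1/(I+4\pi^2)$.

For $r\le\varepsilon^2\le1/256$ this forces $I\ge1/(4\varepsilon^2)$. The three terms in $I$ give the three remaining bounds, which completes the proof of part (b). ∎

## 3 Adaptive experimental design

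One run of iterative phase estimation is usually accurate, but its errors have heavy tails. The *better* of two runs has tails that are almost light enough. We will see that the qubit can tell us which run was better at the price of a few shots. A final refinement removes the remaining logarithmic factors.

We aim for mean squared error $O(\varepsilon^2)$ and rescale $\varepsilon$ at the end. Throughout, $\omega\in[0,1]$ is fixed and $C$ denotes absolute constants. Set

$$K=\big\lfloor\log_2\min\{1/\varepsilon,\ T_2/32\}\big\rfloor,\qquad\tau=2^K,\qquad\Lambda=\frac1{\varepsilon\tau}\ge1,\qquad L=\lceil2\log_2(2K\Lambda)\rceil.$$

No shot will last longer than $\tau$. By (1),

$$\big|\mathbb EY-\cos(\omega t-\varphi)\big|\le\frac{\max\{1,t\}}{32\tau}.\tag{8}$$

Apart from one marked step, we use only (8) and the independence of shots given their controls.

### 3.1 Iterative phase estimation under dephasing

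The first ingredient is the known iterative algorithm [5, 6], with a random initial phase as in [7].

> **Algorithm 1: one run.**
>
> **Inputs:** $K$. **Computes:** an estimate in $[0,1]$.
>
> **Assures:** the tail bound (10), using $K$ shots and time less than $\tau$.
>
> 1. Draw $\psi_K$ uniformly from $[0,2\pi)$.
> 2. For $k=K-1,\dots,0$, take a shot with $t=2^k$ and $\varphi=\psi_{k+1}/2$. Set $\psi_k=\varphi$ if $Y=1$, and $\psi_k=\varphi+\pi$ otherwise.
> 3. Return the point of $[0,1]$ closest to $\psi_0$ modulo $2\pi$.

Let $x_k=2^k\omega-\psi_k$. By construction, $2x_k\equiv x_{k+1}\pmod{2\pi}$ and $\cos x_k=Y\cos(x_{k+1}/2)$. The shot at step $k$ has $\omega t-\varphi=x_{k+1}/2$, so (8) gives

$$\mathbb E[\cos x_k\mid x_{k+1}]\ge\cos^2(x_{k+1}/2)-2^{k-K}.$$

Put $h_k=\mathbb E[1-\cos x_k]$. Then $h_K=1$ and $h_k\le h_{k+1}/2+2^{k-K}$. By induction,

$$h_k\le(K-k+1)\,2^{k-K}.\tag{9}$$

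Without noise the recursion is exactly $h_k=h_{k+1}/2$. Then $h_0=2^{-K}$, as used in (5).

Let $x\in[0,\pi]$ be the circular distance from $\psi_0$ to $\omega$, and suppose $x>\delta\ge\pi/\tau$. The least $k\ge0$ with $2^kx\ge\pi/2$ also has $2^kx\le\pi$. For this $k$ we have $\cos x_k\le0$ and $2^k<\pi/\delta\le\tau$. Markov's inequality and (9) give

$$\mathbf P(x>\delta)\le\sum_{k:\,2^k<\pi/\delta}h_k\le\frac{2\pi(K+1)}{\tau\delta}.$$

For $\delta<\pi/\tau$ the final bound exceeds one, so it holds for all $\delta>0$.

Step 3 at most doubles the error. The error $\Delta$ of a run therefore satisfies

$$\mathbf P(\Delta>\delta)\le\frac s\delta,\qquad s=\frac{4\pi(K+1)}\tau.\tag{10}$$

Let $m$ be the smaller error of two independent runs. Its tail is at most the square of (10), and $\ln(1/s)\le K$. Hence

$$\boxed{\ \mathbb Em^2\le\int_0^12\delta\min\{1,s^2/\delta^2\}\,d\delta\le s^2(1+2K)\le\frac{CK^3}{\tau^2}.\ }\tag{11}$$

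### 3.2 Choosing between two estimates

Averaging the two runs would inherit the larger error. Instead, we choose an evolution time for which the two candidates predict opposite outcomes.

> **Algorithm 2: comparison.**
>
> **Inputs:** $c,c'\in[0,1]$, with gap $g=|c-c'|$. **Computes:** one of the two.
>
> **Assures:** the bounds (12), using at most 7 shots, each shorter than $\tau$.
>
> 1. If $g\le\pi\Lambda/\tau$, return $c'$.
> 2. Otherwise take 7 shots with $t=\pi/g$ and $\varphi=ct$. Return $c$ if most outcomes are $+1$, and $c'$ otherwise.

Let $\Delta,\Delta'$ be the errors of $c,c'$. Let $m=\min\{\Delta,\Delta'\}$, and let $\Delta_{\rm out}$ be the error of the output.

Suppose step 2 is reached. Since $\cos(t(\omega-c))=-\cos(t(\omega-c'))$, the test is symmetric in the candidates. By (8), a shot votes against the closer one with probability at most $p_1+p_2$, where

$$p_1=\frac{\pi}{64g\tau},\qquad p_2=\frac{\pi^2m^2}{4g^2}.$$

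A wrong majority needs four such votes. Its probability $p$ therefore obeys

$$p\le\min\{1,35(p_1+p_2)^4\}\le280p_1^4+\min\{1,280p_2^4\}\le280p_1^4+5p_2.$$

The farther candidate has error at most $m+g$. Using $g>\pi\Lambda/\tau$, we get

$$\mathbb E\Delta_{\rm out}^2\le3m^2+2pg^2\le28m^2+\frac{560\pi^4}{64^4g^2\tau^4}\le28m^2+\varepsilon^2.$$

If the algorithm stops at step 1, then $\Delta_{\rm out}=\Delta'\le m+\pi\Lambda/\tau$. In either case,

$$\boxed{\ \mathbb E\Delta_{\rm out}^2\le28m^2+\frac{20\Lambda^2}{\tau^2}\qquad\text{and}\qquad\mathbb E\Delta_{\rm out}^2\le28\Delta'^2+\varepsilon^2.\ }\tag{12}$$

The gap has dropped out. A wrong choice costs about $g^2$, but its probability falls as $1/g^2$.

By (11) and (12), two runs and one comparison use $2K+7$ shots and give an error $\Delta_1$ with

$$\mathbb E\Delta_1^2\le C\,\frac{K^3+\Lambda^2}{\tau^2}.\tag{13}$$

### 3.3 Refinement at an unknown scale

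The integral in (11) draws equally on every scale between $s$ and $1$. A refinement in a fixed small window would leave most of it untouched. We therefore first measure the size of the current error, and then gain $L$ bits starting from that scale.

> **Algorithm 3: refinement.**
>
> **Inputs:** $c\in[0,1]$. **Computes:** a new estimate in $[0,1]$.
>
> **Assures:** the bounds (14) and (16), using $O(L^2+\Lambda^2)$ shots and time $O(\tau\Lambda^2)$.
>
> 1. Set $J=\max\{K-L,0\}$, $j_0=0$ and $j_+=J+1$.
> 2. While $j_+-j_0>1$:
>    - Let $j=\lfloor(j_0+j_+)/2\rfloor$. Take $3000L$ shots, each with an independent uniform $t\in[0,2^j]$ and with $\varphi=ct$.
>    - If the mean outcome exceeds $0.915$, set $j_0=j$. Otherwise set $j_+=j$.
> 3. Set $j_1=\min\{j_0+L,K\}$. Let $n_j=\lceil1600\ln(4\cdot8^{j_1-j}\Lambda^2)\rceil$ for $j<j_1$, and $n_{j_1}=\lceil\Lambda^2\rceil$.
> 4. For $j=j_0,\dots,j_1$, with $t=2^j$:
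>    - Take $n_j$ shots at $\varphi=ct$ and $n_j$ shots at $\varphi=ct+\pi/2$. Let their means be the real and imaginary parts of $Z$.
>    - Replace $c$ by $c+2^{-j}\arg Z$, where $\arg Z\in(-\pi,\pi]$ and $\arg0=0$.
> 5. Return the point of $[0,1]$ closest to $c$.

**Finding the scale.** Let $\Delta$ be the error of the input, and let $u=2^j\Delta$. By (8), each outcome in step 2 has mean within $1/32$ of $(\sin u)/u$. This mean is below $0.875$ if $u>1$, and above $0.955$ if $u\le1/4$.

Call a decision *wrong* if it sets $j_0=j$ when $u>1$, or sets $j_+=j$ when $u\le1/4$. Hoeffding's inequality bounds the probability of this by

$$\exp(-3000L\cdot0.04^2/2)\le8^{-L}.$$

There are at most $\lceil\log_2(J+1)\rceil\le L$ decisions. The event $G$ that none is wrong thus satisfies

$$\mathbf P(G^c)\le L\,8^{-L}\le4^{-L}.\tag{14}$$

On $G$ we have $2^{j_0}\Delta\le1$; for $j_0=0$ this is automatic. Furthermore, one of two things holds on $G$:

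- $j_0=J$, and then $j_1=K$;
- $j_0<J$, and then $j_1=j_0+L$ and $2^{j_0+1}\Delta>1/4$.

In both cases $4^{-j_1}\le\tau^{-2}+64\cdot4^{-L}\Delta^2$.

**Gaining the bits.** At level $j$ of step 4, put $\theta=2^j(\omega-c)$. The error after the update is $2^{-j}|\arg Z-\theta|$. For $|\theta|\le1$ and $31/32\le\rho\le1$,

$$|\arg Z-\theta|\le5\,|Z-\rho e^{i\theta}|.\tag{15}$$

To see this, call the left side $\chi$. If $\chi\le\pi/2$, the distance on the right is at least $\rho\sin\chi\ge2\rho\chi/\pi$. Otherwise $\pi/2<\chi\le\pi+1$, so $\cos\chi<0$ and the distance is at least $\rho\ge\chi/5$.

Say that a level $j<j_1$ *fails* if $|Z-\mathbb EZ|>1/20$. Given the past, Hoeffding's inequality bounds the probability of failure by

$$4e^{-n_j/1600}\le8^{-(j_1-j)}\Lambda^{-2}.$$

If the level does not fail, (8) gives $|Z-e^{i\theta}|\le1/20+\sqrt2/32<1/10$. By (15), the condition $|\theta|\le1$ then passes to the next level.

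Now condition on a result of step 2 that lies in $G$, so that $|\theta|\le1$ at level $j_0$. If the first failure occurs at level $j$, the final error is at most $2^{-j}+\pi\sum_{i\ge j}2^{-i}\le8\cdot2^{-j}$. Failures therefore contribute at most

$$\sum_{j<j_1}64\cdot4^{-j}\,8^{-(j_1-j)}\Lambda^{-2}\le64\cdot4^{-j_1}\Lambda^{-2}$$

to the mean squared error.

If no level fails, we apply (15) at level $j_1$ with $\rho=v(2^{j_1})$. *This is the one step that uses the exact form (1).* It gives $\mathbb EZ=\rho e^{i\theta}$, so $\mathbb E|Z-\rho e^{i\theta}|^2\le2/\Lambda^2$. The contribution is at most $50\cdot4^{-j_1}\Lambda^{-2}$.

Adding the two contributions, and using the bound on $4^{-j_1}$, the output error $\Delta'$ obeys

$$\boxed{\ \mathbb E[\Delta'^2\mathbf 1_G]\le C\big(\varepsilon^2+4^{-L}\Delta^2\big).\ }\tag{16}$$

**Cost.** Step 2 uses at most $3000L^2$ shots, each of duration at most $2^{-L}\tau$. Its total time is therefore $O(\tau)$. Step 4 uses $O(L^2+\Lambda^2)$ shots, because $\ln\Lambda\le L$. Its time is $\sum_j2^{j+1}n_j=O(\tau\Lambda^2)$. These bounds hold for every sequence of outcomes.

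### 3.4 The complete protocol

The refinement can itself go wrong, so we compare its output with its input before accepting it.

> **Algorithm 4: frequency estimation.**
>
> **Inputs:** $\varepsilon$ and $T_2$ (a lower bound on $T_2$ suffices). **Computes:** $\hat\omega$.
>
> **Assures:** mean squared error $O(\varepsilon^2)$ for every $\omega\in[0,1]$.
>
> 1. Run algorithm 1 twice, independently.
> 2. Apply algorithm 2 to the two results, obtaining $\omega_1$.
> 3. Apply algorithm 3 to $\omega_1$, obtaining $\omega_2$.
> 4. Apply algorithm 2 with $c=\omega_1$ and $c'=\omega_2$, and return the result.

Let $\Delta_1,\Delta_2$ be the errors of $\omega_1,\omega_2$. The event $G$ is settled before step 4. On $G$ we use the second bound in (12). Off $G$ we use the first, with $m\le\Delta_1$. Together with (14), (16) and (13), this gives

$$\begin{aligned}
\mathbb E(\hat\omega-\omega)^2&\le\mathbb E\big[(28\Delta_2^2+\varepsilon^2)\mathbf 1_G\big]+\mathbb E\big[(28\Delta_1^2+20\Lambda^2\tau^{-2})\mathbf 1_{G^c}\big]\\
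&\le C\varepsilon^2+C\,4^{-L}\,\frac{K^3+\Lambda^2}{\tau^2}.
\end{aligned}$$

Since $4^L\ge16K^4\Lambda^4$, the last term is at most $C/(\Lambda\tau)^2=C\varepsilon^2$.

The protocol uses $2K+O(L^2+\Lambda^2)$ shots and time $O(\tau\Lambda^2)$. From the definitions,

$$K\le B,\qquad\Lambda\le2\max\Big\{1,\frac{32}{\varepsilon T_2}\Big\},\qquad L^2=O(\log^2B+\Lambda^2),$$

$$\tau\Lambda^2=\frac1{\varepsilon^2\tau}\le2\max\Big\{\frac1\varepsilon,\frac{32}{\varepsilon^2T_2}\Big\}.$$

Running the protocol with $\varepsilon$ divided by a suitable absolute constant proves part (a). ∎

### 3.5 Other imperfections, and time as the only control

When $\Lambda\le2$, the marked step does not need (1) either. Taking $\rho=1$ in (15) and using (8),

$$\mathbb E|Z-e^{i\theta}|^2\le\frac2{\Lambda^2}+\frac1{512}\le\frac3{\Lambda^2},$$

which changes only the constant in (16). Hence there is an absolute $c_0>0$ such that $2B+O(\log^2B)$ shots and time $O(1/\varepsilon)$ suffice for *any* independent shots satisfying

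$$|\mathbb EY-\cos(\omega t-\varphi)|\le c_0\,\varepsilon\max\{1,t\}.\tag{17}$$

This covers unknown decay envelopes of this size, and preparation or readout errors up to a small multiple of $\varepsilon$.

It also covers the precession model of [1, 2] on a narrow band. There $\mathbb EY=v(t)\cos\Omega t$, and time is the only control. Suppose $\Omega=\Omega_0+\omega$ with $\Omega_0$ known.

The real numbers $t'$ with $\Omega_0t'\equiv-\varphi\pmod{2\pi}$ form a lattice of spacing $h=2\pi/\Omega_0$. To imitate the controls $(t,\varphi)$, round $t$ at random to a neighbouring lattice point, with $\mathbb Et'=t$, and evolve for $|t'|$.

Then $\cos\Omega|t'|=\cos(\omega t'-\varphi)$ and $\operatorname{Var}t'\le h^2/4$. By Taylor's theorem,

$$|\mathbb EY-\cos(\omega t-\varphi)|\le\frac{h^2}8+\frac{t+h}{T_2}.$$

So (17) holds if $\Omega_0\ge C\varepsilon^{-1/2}$ and $T_2\ge C/\varepsilon$. The rounding adds at most $Nh$ to the total time. Since the model is a special case of (2), two shots per bit are necessary and sufficient here too.

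## 4 Discussion and conclusions

For a freely precessing qubit, the best asymptotic reduction of the mean squared error is a factor of $1/2$ per shot. The Gaussian analysis suggests the slower $1-e^{-1}\approx0.63$, and counting outcomes suggests the unattainable $1/4$. The optimal rate is compatible with the Heisenberg limit, and it survives dephasing up to the point where the Fisher information forbids it. The protocol stores only a few numbers, so it needs no particle representation of the posterior.

The results have limits:

- They concern a fixed budget of shots. Protocols judged by their expected number of shots are not covered, nor are control pulses during the evolution or quantum memory between shots.
- The lower bounds apply to readout errors of constant size, and to time-only control on the full band $\Omega\in[0,1]$. We have not shown that they can be attained in those two settings.
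- The constants in algorithm 3 are large, and we report no simulations or experiments. For moderate precision, the natural candidate is the first two steps of algorithm 4. They take $2K+7$ shots and already satisfy (13).

Finally, the second-order term in the shot count at the Heisenberg limit remains open. We have placed it between $-O(\log B)$ and $O(\log^2B)$.
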